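# Delocalization of a Wannier–Stark ladder by resonant phonons: exact results beyond the Cayley tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Holstein polaron in a uniform field whose level spacing is an integer multiple or an integer fraction of the phonon frequency. Neither the lattice nor the phonon space is truncated. We prove that the resonant Hamiltonian broadens a Wannier–Stark level into a purely absolutely continuous line, and we bound its height explicitly. In the model of Zhang, Govorov and Ulloa this line has no band edges, and its tails decay exponentially in the fourth power of the energy. For the original Holstein Hamiltonian we prove an escape theorem that holds for arbitrarily long and late time windows. The fraction of time that the electron spends in a fixed region tends to zero with the hopping, at any coupling, and with the coupling, at any hopping.

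---

An electron in a tilted band can travel only if it disposes of the potential energy it gains. Otherwise it stays in a Wannier–Stark (WS) state. Optical phonons can take up this energy, but without dispersion they are not a bath in the usual sense. They offer no continuum of final states, and they remain where they were emitted and can be absorbed again. Whether they delocalize the electron is a question about coherent motion in an infinitely degenerate space.

The resonance between a WS ladder and optical phonons was studied by Bryksin and Firsov [1] and by Govorov and Entin [2]. Bonča and Trugman [3] mapped the coherent problem variationally onto a Bethe lattice. Zhang, Govorov and Ulloa (ZGU) [4,5] restricted it to a finite Cayley tree. After dropping the Bose factors they obtained a miniband of width $4\sqrt2\lambda$, where $\lambda$ is the phonon-assisted hopping, and they found numerically both extended states and localized "stretched" polarons. Later work found steady currents by time propagation and a branching approximation [6], continua within the self-consistent Born and momentum-average approximations [7], and tunneling at fractional resonances [8]. These results rest on numerics, truncations or partial summations. The closest rigorous results known to us prove localization, for the disordered Holstein model [9] and for finitely many interacting particles in a field [10].

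In this paper we prove delocalization without truncation. Theorem 1 establishes continuous spectrum for the complete resonant Hamiltonian, at both families of integer resonances. Theorem 2 shows that the finite bandwidth of the tree does not survive in the complete ZGU model. Theorem 3, the main result, concerns the Holstein Hamiltonian itself. It shows that the region visited by the electron grows without bound as the small parameter decreases, with no upper limit on the observation time.

We use the Holstein Hamiltonian [11] on $\ell^2(\mathbb Z)\otimes\mathcal F$,

$$H_{\rm Hol}=h+\omega N+\gamma\sum_k|k\rangle\langle k|(a_k+a_k^\dagger),\qquad h=-\Delta X+t\sum_k\big(|k+1\rangle\langle k|+{\rm h.c.}\big).\tag{1}$$

Here $X$ is the electron position, $\mathcal F$ the phonon Fock space and $N$ the phonon number. All four parameters are positive, $\hbar=1$, and time is denoted by $s$. We write $\mathcal F_p$ for the $p$-phonon states, and $\mathcal F_p(\mathcal M)$ for those built from a subspace $\mathcal M\subset\ell^2(\mathbb Z)$ of modes. In two regimes, (1) takes the form $H_0+\epsilon V$.

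(I) *Small hopping, any coupling:* $\Delta=m\omega$ with $m$ an integer, and $\epsilon=t$. Put $g=\gamma/\omega$. The Lang–Firsov transformation [12], which commutes with $X$, gives up to a constant

$$H_0=\omega(N-mX),\qquad V=\sum_j\big(|j+1\rangle\langle j|W_j+{\rm h.c.}\big),\qquad W_j=e^{g(a^\dagger_{j+1}-a^\dagger_j)-{\rm h.c.}}.$$

Thus $\|V\|\le2$. In this regime "rung $j$" means site $j$.

(II) *Weak coupling, any hopping:* $\omega=n\Delta$ with $n$ an integer, $\epsilon=\gamma$, and $H_0=h+\omega N$. The WS states of $h$ are $k\mapsto J_{k-l}(\xi)$, with $\xi=2t/\Delta$ and energy $-l\Delta$. In this regime the rung $|j\rangle$ is the WS state with $l=nj$, and we set $m=1$.

In both regimes zero is an isolated eigenvalue of $H_0$, with eigenspace

$$\mathcal H_0=\bigoplus_{j\ge0}|j\rangle\otimes\mathcal F_{mj}.$$

Let $\Pi$ project onto $\mathcal H_0$. The initial state $\Omega=|0\rangle\otimes{\rm vac}$ is a dressed polaron at the origin in (I), and a WS state without phonons in (II). The operator $\Pi V\Pi$ is the restriction to $\mathcal H_0$ of the resonant Hamiltonian

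$$H=\sum_{j\in\mathbb Z}\big(|j+1\rangle\langle j|B_j+{\rm h.c.}\big),\tag{2}$$

whose energies are in units of $\epsilon$. In (I), $B_j$ is the part of $W_j$ that raises $N$ by $m$. In (II),

$$B_j=a^\dagger(f_j),\qquad f_j(k)=J_{k-nj}(\xi)\,J_{k-nj-n}(\xi).$$

We also treat a third case of (2).

(III) *The ZGU model:* $B_j=a^\dagger_{j+1}-a^\dagger_j$ and $m=1$, in units of $\lambda=\gamma t/\Delta$. This is the leading term of both (I) and (II) when $\Delta=\omega$ and $t,\gamma$ are both small.

The tree of Ref. [4] consists of the states reached from $\Omega$ by forward hops. It is not invariant under (III). An electron on site 2, with phonons on sites 1 and 2, can hop back by absorbing the first of them, which leaves a phonon *ahead* of it. Such moves create closed loops in the graph of states, and they connect $\Omega$ to infinitely many states on every rung $j\ge1$. We keep all of them.

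One technical tool is used throughout. Let $\chi_M=\chi(N/M)$, where $\chi$ equals 1 on $[0,1]$, vanishes on $[2,\infty)$ and is linear in between. Since $B_j(N+1)^{-1/2}$ is bounded and $B_j$ raises $N$ by $m$,

$$\|[H,\chi_M]\|\le cM^{-1/2}\qquad(M\ge1).\tag{3}$$

Hence $H$ is self-adjoint on its maximal domain, and the states with bounded phonon number form a core. The same holds for its compressions to rungs $\ge j$, and for $H_0+\epsilon V$ in (II).

***Self-similarity.*** All three cases share the following structure. There are closed spaces of modes

$$\mathcal M_j=\mathbb Ce_j\oplus\mathcal M_{j+1},\qquad\|e_j\|=1,$$

which are translates of one another. The operator $B_j$ is a translate of $B_0$ and acts only on the modes in $\mathcal M_j$. Finally,

$$\kappa=|\langle e_0^{\otimes m},B_0\,{\rm vac}\rangle|>0.$$

This is the amplitude for emitting all $m$ phonons into a mode that no later hop touches.

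In (I) and (III), take $\mathcal M_j$ to be the modes on sites $\ge j$. In (I) we have $W_0\,{\rm vac}=e^{-g^2}e^{g(a_1^\dagger-a_0^\dagger)}{\rm vac}$, so

$$\kappa_{\rm I}=e^{-g^2}g^m/\sqrt{m!},\qquad\kappa_{\rm III}=1.\tag{4}$$

In (II) a hop couples to phonons at every distance. Take $\mathcal M_j$ to be the closed span of the $f_l$ with $l\ge j$, so that $\kappa={\rm dist}(f_0,\mathcal M_1)$. The generating function $\sum_kJ_k(\xi)e^{ikp}=e^{i\xi\sin p}$ gives

$$\Big|\sum_kf_0(k)e^{ikq}\Big|=\Big|\int_0^{2\pi}\frac{dp}{2\pi}\,e^{i\xi[\sin(p+q)-\sin p]-inp}\Big|=\big|J_n\big(2\xi\sin\tfrac q2\big)\big|.$$

Therefore $\langle f_j,f_l\rangle=\int_0^{2\pi}e^{i(l-j)\theta}w(\theta)\,d\theta/2\pi$, where

$$w(\theta)=\frac1n\sum_{r=0}^{n-1}J_n^2\Big(2\xi\sin\frac{\theta+2\pi r}{2n}\Big).$$

Szegő's theorem [13] states that, for vectors with such inner products, the squared distance from $f_0$ to the closed span of $f_1,f_2,\dots$ is the geometric mean of $w$. Thus

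$$\kappa_{\rm II}=\exp\int_0^{2\pi}\frac{d\theta}{4\pi}\ln w(\theta).\tag{5}$$

This is positive for every $t>0$, because $w$ is analytic and not identically zero.

For $z=E+i\eta$ with $\eta>0$, put

$$u=(H-z)^{-1}\Omega=\sum_{j\ge0}|j\rangle\otimes u_j,\qquad G(z)=\langle\Omega,u\rangle.$$

Let $\mu$ be the spectral measure of $H$ in the state $\Omega$.

**Theorem 1.** *In cases (I)–(III), $|G(z)|\le1/\kappa$ for all $\eta>0$. Consequently $\mu$ is purely absolutely continuous, with density $\rho(E)\le1/(\pi\kappa)$.*

*Proof.* Fix $j\ge1$. Let $H^{(j)}$ be the compression of $H$ to the rungs $\ge j$ of $\mathcal H_0$, and let $u^{(j)}$ be the part of $u$ on these rungs. Then

$$(H^{(j)}-z)\,u^{(j)}=-|j\rangle\otimes B_{j-1}u_{j-1}.\tag{6}$$

The operator $H^{(j)}$ acts only on the modes in $\mathcal M_j$. It therefore commutes with the projection $Q_j$ onto the states with exactly $mj$ phonons in $\mathcal M_j^\perp$. The range of $Q_j$ is

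$$\mathcal F_{mj}(\mathcal M_j^\perp)\otimes\mathcal K_j,\qquad\mathcal K_j=\bigoplus_{l\ge0}|j+l\rangle\otimes\mathcal F_{ml}(\mathcal M_j),$$

and on it $H^{(j)}$ acts on the second factor alone.

The space $\mathcal K_0$ reduces $H$ and contains $\Omega$, so $u\in\mathcal K_0$. The translation $T^j$ by $j$ rungs maps $\mathcal K_0$ unitarily onto $\mathcal K_j$ and carries $H$ into $H^{(j)}$.

On rung $j$ there are $mj$ phonons in all, so there $Q_j$ is the projection onto the vacuum of $\mathcal M_j$. Applied to the right side of (6), it gives $y_j\otimes T^j\Omega$ for some $y_j\in\mathcal F_{mj}(\mathcal M_j^\perp)$. Solving (6) in the range of $Q_j$, we find

$$Q_ju^{(j)}=y_j\otimes T^ju.$$

The vector $u$ thus contains a copy of itself. Since $\|Q_ju^{(j)}\|\le\|u\|$ and $u\ne0$,

$$\|y_j\|\le1.\tag{7}$$

For $j=1$ we have $u_0=G\,{\rm vac}$. The component of $B_0\,{\rm vac}$ with no phonon in $\mathcal M_1$ lies along $e_0^{\otimes m}$, so $\|y_1\|=\kappa|G|$. The statement about $\mu$ follows by Stieltjes inversion. ∎

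Keller, Lenz and Warzel [14] obtained a bound of this kind on trees in which a vertex has a child of its own type. The proof above carries their idea to Fock space, where the graph is not a tree and the copy is a reducing subspace. The constant cannot be improved under the stated structure, since $B_j=a_j^\dagger$ gives a semicircle with $\rho(0)=1/\pi$.

***Optical absorption.*** For a hole localized at the origin, ZGU showed that the interband absorption is proportional to the weight of $\Omega$ in the eigenstates [4]. The line shape is therefore $\rho$, and Theorem 1 excludes sharp lines in it. The next result shows that it also has no edges.

**Theorem 2.** *In case (III) there are constants $c,C>0$ such that, for all large $x$,*

$$e^{-Cx^4}\le\mu(\{|E|>x\})\le e^{-cx^4}.\tag{8}$$

*Proof.* Label a basis state on rung $j$ by its phonon positions $k_1\le\dots\le k_j$, and define

$$\mathcal A=\sum_{i=1}^j(k_i-i+1).$$

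A hop $j\to j+1$ raises $\mathcal A$ by 1 if it emits on site $j+1$, and leaves $\mathcal A$ unchanged if it emits on site $j$. After multiplying each basis state by $(-1)^{\mathcal A+j}$, all matrix elements of $H$ are therefore nonnegative.

We first bound the moments from above. Every state reached from $\Omega$ has at most $l+1$ phonons on the sites $\le l$, for each $l\ge-1$. Indeed, that number can increase only in a hop $j\to j+1$ with $j\le l$, after which the total is $j+1$. Hence $k_i\ge i-1$, and every term of $\mathcal A$ is nonnegative.

If one site holds $p$ phonons, their $p$ terms are distinct integers, so $\mathcal A\ge p(p-1)/2$. After at most $r$ hops we have $\mathcal A\le r$, and hence $p\le1+\sqrt{2r}$. Each state has at most four neighbors, which gives

$$\|H^r\Omega\|\le4^r\big(1+\sqrt{2r}\big)^{r/2}.$$

For the lower bound, let $\Psi_q$ have the electron and all $q$ phonons on site $q$. Starting from $\Psi_q$, repeat $q$ times the pair of hops "emit on $q+1$, absorb on $q$", and then emit on $q+1$ once more. This path reaches $\Psi_{q+1}$ in $2q+1$ hops, with weight $\sqrt{q!\,(q+1)!}\ge q!$. No cancellation is possible, so for $r=p^2$,

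$$\|H^r\Omega\|\ge\prod_{q<p}q!=\exp\big[\tfrac14r\ln r-O(r)\big].$$

Now $\|H^r\Omega\|^{1/r}$ is the $L^{2r}(\mu)$ norm of $E$, which is nondecreasing in $r$. The two bounds therefore give, for all $r\ge1$,

$$c_1r^{1/4}\le\|H^r\Omega\|^{1/r}\le c_2r^{1/4}.$$

Markov's inequality for $E^{2r}$, with $r=\lfloor(x/ec_2)^4\rfloor$, gives the upper bound in (8). The Paley–Zygmund inequality gives

$$\mu\big(E^{2r}>\tfrac12\|H^r\Omega\|^2\big)\ge\frac{\|H^r\Omega\|^4}{4\|H^{2r}\Omega\|^2}\ge\frac14\Big(\frac{c_1^4}{2c_2^4}\Big)^r.$$

Taking $r=\lceil(2x/c_1)^4\rceil$ gives the lower bound. ∎

The tails come from phonons that the electron collects and carries along, a process absent from the tree.

In regime (I), Theorem 1 also gives an explicit bound for the original Hamiltonian. Put

$$H_\epsilon=H_0/\epsilon+V,\qquad v=(H_\epsilon-z)^{-1}\Omega,\qquad G_\epsilon=\langle\Omega,v\rangle.$$

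The two components of the equation for $v$ are

$$(H_0/t-z)(1-\Pi)v=-(1-\Pi)Vv,\qquad(H-z)\Pi v=\Omega-\Pi V(1-\Pi)v.$$

For $|E|\le\omega/2t$, the first gives $\|(1-\Pi)v\|\le4t\|v\|/\omega$. The second, with $\eta\|v\|^2={\rm Im}\,G_\epsilon$ and $\eta\|u\|^2={\rm Im}\,G$, then gives

$$|G_\epsilon-G|\le\frac{8t}{\omega\eta}\sqrt{{\rm Im}\,G\;{\rm Im}\,G_\epsilon},\qquad\text{so}\qquad{\rm Im}\,G_\epsilon\le\frac1\kappa\Big(1+\frac{8t}{\omega\eta}\Big)^2.\tag{9}$$

An eigenvalue at $E$ carries weight at most $\eta\,{\rm Im}\,G_\epsilon(E+i\eta)$. With $\eta=8t/\omega$, every eigenvalue in this window has weight at most $32t/(\kappa\omega)$ in $\Omega$. The total weight outside the window is at most $8t^2/\omega^2$, because $\|H_\epsilon\Omega\|^2=2$.

***Transport properties.*** Let $P$ project onto $|X|\le L$, and let $\psi(s)=e^{-is(H_0+\epsilon V)}\Omega$ be the exact Holstein evolution.

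**Theorem 3.** *Consider regime (I) or (II). For every $L$ and every $\alpha>0$ there are $\epsilon_0>0$ and $S_0<\infty$ such that*

$$\frac1S\int_{s_0}^{s_0+S}\|P\psi(s)\|^2\,ds\le\alpha\tag{10}$$

*for all $0<\epsilon<\epsilon_0$, all $S\ge S_0/\epsilon$ and all $s_0\in\mathbb R$. For the evolution $e^{-isH}\Omega$ in cases (I)–(III), the same average tends to zero as $S\to\infty$, uniformly in $s_0$.*

Continuous spectrum alone does not give this. The RAGE theorem [15] applies to compact observables, and $P$ is not compact: the state could spread by moving distant phonons while the electron stays near the origin. We rule this out by showing that it requires the energy to be an eigenvalue of $H$. The separation of near and distant bosons in the proof follows the method of Dereziński and Gérard [16].

**Lemma 1.** *Suppose that $E$ is not an eigenvalue of the operator (2), taken on all rungs and all phonon numbers. Fix a rung $j$, and let $P_p$ project onto its states with at most $p$ phonons. For every $p$ and $\alpha>0$ there is $C$ such that, on the domain of $H$,*

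$$\|P_p\phi\|^2\le\alpha\|\phi\|^2+C\|(H-E)\phi\|^2.\tag{11}$$

*Proof.* We use induction on $p$, starting from $P_{-1}=0$. Assume (11) for $p-1$, with constant $C_1$. Summing over an orthonormal basis of a second copy of $\mathcal F$ shows that it also holds for $P_{p-1}\otimes1$ and $H\otimes1$.

Let $Y$ be the rung index. The operator $H$ conserves $N-mY$, and only finitely many values of this quantity occur in the range of $P_p$. We may discard the other components of $\phi$. For $M>p$, put $\phi'=\chi_M\phi$. Then $P_p\phi'=P_p\phi$, and $\phi'$ occupies a finite set of rungs determined by $j$, $p$ and $M$.

Let $U_R:\mathcal F\to\mathcal F\otimes\mathcal F$ be the isometry that keeps the phonons on sites $|k|\le R$ in the first factor and moves the others to the second. Then

$$\|(U_RH-(H\otimes1)U_R)\phi'\|\le\sigma_{M,R}\|\phi\|,\qquad\lim_{R\to\infty}\sigma_{M,R}=0.$$

In (I) and (III), the left side vanishes for large $R$. In (II), write $f^{\rm out}$ for the part of $f$ outside $[-R,R]$. Then

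$$U_Ra^\dagger(f)-(a^\dagger(f)\otimes1)U_R=\big[1\otimes a^\dagger(f^{\rm out})-a^\dagger(f^{\rm out})\otimes1\big]U_R,$$

and likewise for $a(f)$. On $N\le2M$ this has norm at most $2\sqrt{2M+1}\,\|f^{\rm out}\|$, and only finitely many $f_l$ occur.

Let $F_R$ be the finite-rank part of $P_p$ in which all phonons lie in $[-R,R]$. Every other basis state in the range of $P_p$ has at most $p-1$ phonons in that interval. Hence

$$\|P_p\phi\|^2\le\|F_R\phi\|^2+\|(P_{p-1}\otimes1)U_R\phi'\|^2.$$

By the induction hypothesis and (3), the last term is at most

$$\alpha\|\phi\|^2+2C_1\|(H-E)\phi\|^2+2C_1\big(cM^{-1/2}+\sigma_{M,R}\big)^2\|\phi\|^2.$$

Choose $M$, and then $R$, so that the final coefficient is at most $\alpha$.

Since $E$ is not an eigenvalue, the spectral projection of $H$ onto $[E-\delta,E+\delta]$ tends strongly to zero as $\delta\to0$. Its product with $F_R$ therefore tends to zero in norm. For small $\delta$ this gives

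$$\|F_R\phi\|^2\le\alpha\|\phi\|^2+2\delta^{-2}\|(H-E)\phi\|^2.$$

We obtain (11) with $3\alpha$ in place of $\alpha$, which suffices. ∎

The next lemma passes to $H_\epsilon=H_0/\epsilon+V$, in either regime.

**Lemma 2.** *Let $E$ be as in Lemma 1. If $\epsilon_i\to0$, $\|\phi_i\|=1$ and $(H_{\epsilon_i}-E)\phi_i\to0$, then $P\phi_i\to0$.*

*Proof.* We drop the index $i$. In (I), put $\phi'=\phi$. In (II), put $\phi'=\chi_M\phi$ with $M=\epsilon^{-1/2}$. In both cases $(H_\epsilon-E)\phi'\to0$, since (3) holds for $V$ in (II).

We check that $P(\phi-\phi')\to0$ in (II). The projection $P$ commutes with $\omega N+\gamma V$. Moreover $\|Ph\|\le\Delta L+2t$ and $\|V(N+1)^{-1/2}\|\le2$. It follows that

$$\|NP\phi\|\le c\,(\|H_{\rm Hol}\phi\|+\|\phi\|),$$

uniformly for small $\gamma$. The right side is bounded along the sequence, so $\|P(1-\chi_M)\phi\|\le\|NP\phi\|/M\to0$.

Next, the gap of $H_0$ around zero gives

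$$\|(1-\Pi)\phi'\|\le c\,\epsilon\,(\|H_\epsilon\phi'\|+\|V\phi'\|).$$

In (I), both $(1-\Pi)\phi'$ and $V(1-\Pi)\phi'$ are therefore $O(\epsilon)$. In (II), $\Pi$ commutes with $N$, and they are $O(\epsilon M^{1/2})$ and $O(\epsilon M)$. All of these tend to zero. Hence

$$(H-E)\Pi\phi'=\Pi(H_\epsilon-E)\phi'-\Pi V(1-\Pi)\phi'\to0.$$

Rung $j$ of $\mathcal H_0$ carries $mj$ phonons. By Lemma 1, the component of $\Pi\phi'$ on each fixed rung tends to zero. Finally, the norm of $P$ on the rungs $\ge L'$ tends to zero as $L'\to\infty$, because the rungs are orthonormal and $P$ involves finitely many sites. Thus $P\Pi\phi'\to0$, and so $P\phi\to0$. ∎

*Proof of Theorem 3.* Let $\mu_\epsilon$ be the spectral measure of $H_\epsilon$ in $\Omega$. For $\phi\in\mathcal H_0$ with bounded phonon number,

$$(H_\epsilon-z)\big[\phi-\epsilon H_0^{-1}(1-\Pi)V\phi\big]=(H-z)\phi+O(\epsilon).$$

The vectors $(H-z)\phi$ are dense in $\mathcal H_0$, so $(H_\epsilon-z)^{-1}\Omega\to(H-z)^{-1}\Omega$. Hence $\mu_\epsilon\to\mu$ weakly. Let $\mu_{\epsilon,\eta}$ be the convolution of $\mu_\epsilon$ with a Lorentzian of half-width $\eta$. It also converges weakly to $\mu$ as $(\epsilon,\eta)\to0$.

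Fix $\beta>0$. For each $E_*$ that is not an eigenvalue of $H$, there is $\delta>0$ such that

$$\|P\phi\|^2\le\beta\|\phi\|^2+\delta^{-2}\|(H_\epsilon-E)\phi\|^2\tag{12}$$

whenever $\epsilon<\delta$ and $|E-E_*|<\delta$. Otherwise, unit vectors violating (12) for $\delta=1,\frac12,\frac13,\dots$ would contradict Lemma 2.

The eigenvalues of $H$ are countable, so by Theorem 1 they have $\mu$-measure zero. Choose a compact set that avoids them and has $\mu$-measure greater than $1-\beta$. Cover it by finitely many of the intervals just found. Their union $\mathcal O$ is bounded and open, and (12) holds on $\mathcal O$ with a common $\delta$.

Now let $v=(H_\epsilon-E-i\eta)^{-1}\psi(s_0)$. The state $\psi(s_0)$ has the same spectral measure as $\Omega$. Therefore, for every $s_0$,

$$\frac\eta\pi\|v\|^2dE=d\mu_{\epsilon,\eta}(E),\qquad\|(H_\epsilon-E)v\|\le1.$$

Plancherel's theorem and (12) give

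$$2\eta\int_0^\infty e^{-2\eta s}\|P\psi(s_0+s/\epsilon)\|^2ds=\frac\eta\pi\int\|Pv\|^2dE\le\beta+\frac{\eta|\mathcal O|}{\pi\delta^2}+\mu_{\epsilon,\eta}(\mathbb R\setminus\mathcal O).\tag{13}$$

The right side does not depend on $s_0$. Because $\mathcal O$ is open, weak convergence makes it less than $3\beta$ for all small $\epsilon$ and $\eta$. With $\eta=1/(2\epsilon S)$, the average in (10) is at most $e$ times the left side of (13). Taking $\beta=\alpha/(3e)$ proves (10).

For $H$ itself the argument is the same, with Lemma 1 in place of Lemma 2. ∎

In particular, the long-time average of $\langle|X|\rangle$ is either infinite or diverges as $\epsilon\to0$, although $\Omega$ is stationary and localized at $\epsilon=0$. Translations change (1) only by a constant. By the triangle inequality, (10) therefore extends to any superposition of translates of $\Omega$, with constants depending on the state. In (II) this includes every electron wave function in the phonon vacuum.

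The copy bound (7) also tells us what happens to stretched polarons, whose phonons trail the electron. In (II) and (III), let $\Lambda_j$ project onto the states of rung $j$ with no phonon in $\mathcal M_{j+1}$. In (III) these include all the tree states of Ref. [4] on that rung.

Projecting $B_ju_j$ onto the vacuum of $\mathcal M_{j+1}$ gives $\kappa\,a^\dagger(e_j)\Lambda_ju_j$, up to a phase. Since $\|a^\dagger(e_j)\phi\|\ge\|\phi\|$, the bound (7) yields $\|\Lambda_ju\|\le1/\kappa$ for all $j$ and $z$. Splitting the Plancherel integral at $|E|=E_0$, we get

$$2\eta\int_0^\infty e^{-2\eta s}\sum_{j<L}\|\Lambda_je^{-isH}\Omega\|^2ds\le\frac{2E_0\eta L}{\pi\kappa^2}+\mu_{0,\eta}(\{|E|>E_0\}),\tag{14}$$

where $\mu_{0,\eta}$ is $\mu$ convolved with the Lorentzian. Letting $\eta\to0$ and then $E_0\to\infty$ shows that the left side vanishes whenever $L=o(1/\eta)$. On the infinite ladder, any stretched polaron created from $\Omega$ thus moves at least ballistically, in this time-averaged sense. The localized stretched states of Ref. [4] are held by the end of a finite chain. They have no counterpart with a last occupied rung, because $a^\dagger(f)$ is injective.

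Within the resonant description, exact tuning is necessary. A detuning $d=(\Delta-\omega)/\lambda\ne0$ replaces (III) by $H-dY$. Energy conservation and $N=Y$ then give

$$|d|\langle Y\rangle=|\langle H\rangle|\le2\sqrt{2\langle Y\rangle},$$

so $\langle Y\rangle\le8/d^2$ at all times. This agrees with the off-resonant localization found on the tree [5].

Three questions remain open. We have not shown that (1) has continuous spectrum at a fixed $\epsilon>0$: Eqs. (9) and (10) allow bound states, provided they become faint and extended as $\epsilon\to0$. We give no rate in Theorem 3. Nor have we proved the steady drift seen numerically [3,6], since (14) does not control the states with phonons ahead of the electron.

In summary, resonant phonons delocalize a WS ladder without any tree approximation. The mechanism is an exact self-similarity: some phonons are emitted into a mode that later hops never touch, and the remaining state reproduces the original problem. This turns the WS level into a bounded continuous line, which in the ZGU model has no edges. In the Holstein model it drives the electron out of any fixed region for most of the time, however long one waits, once the hopping or the coupling is small.
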